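\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\T}[1]{\mathcal{T}_{\mathrm{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the quantified Ingham-Karamata theorem]{A short proof of the general quantified Ingham-Karamata Tauberian theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Debruyne's quantified Ingham-Karamata theorem, under its one-sided Tauberian condition and for all seven of its classes of boundary behavior. Every case is read off from one smoothing inequality, uniform in $n$, in which the Laplace transform enters only through the $n$th derivative of its boundary function. The test function is explicit and has a zero of high order at the origin, so that no derivative of a cut-off function has to be estimated. The numerical constants in the error terms improve as a by-product.
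\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Tauberian theorem recovers the size of a function from the behavior of one of its transforms, given a side condition that rules out rapid oscillation. For the Laplace transform, the basic example goes back to Ingham \cite{Ingham35} and Karamata \cite{Karamata}.

\begin{theorem}[Ingham, Karamata]\label{thIK}
Suppose that $S:[0,\infty)\to\R$ becomes non-decreasing after the addition of $Cx$, for some $C>0$. If $\Lap\{S;s\}=\int_0^\infty e^{-su}S(u)\dif u$ converges for $\Re s>0$ and extends continuously to $\Re s\geq0$, then $S(x)\to0$ as $x\to\infty$.
\end{theorem}

More regularity of the transform yields a rate of decay. Motivated by operator semigroups, Batty and Duyckaerts \cite{BD} found such rates by contour integration, and Chill and Seifert \cite{CS} by a Fourier method. Stahn \cite{Stahn} let the region of analytic continuation and the bound on the transform be governed by two different functions, subject to a growth restriction linking them. These results have two-sided Tauberian conditions. Debruyne \cite[Th.~2.1]{D1} then proved a general theorem with a flexible one-sided condition, covering differentiable, H\"older continuous, ultradifferentiable and analytic boundary behavior. It is recalled as Theorem \ref{thmain} below. One of its consequences \cite[Th.~1.3]{D1} dispenses with Stahn's restriction.

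\begin{theorem}[Debruyne]\label{thsample}
Let $S$ be as in Theorem \ref{thIK}, and let $G,K:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing. Assume that $\Lap\{S;s\}$ continues analytically to $|\Re s|\leq1/G(|\Im s|)$ and is $O(K(|s|)/|s|)$ there as $|s|\to\infty$. If $\Lambda$ is the inverse near infinity of $t\mapsto G(t)\log(tK(t)\log t)$, then $S(x)=O(1/\Lambda(\eta x))$ as $x\to\infty$ for each $0<\eta<1$.
\end{theorem}

The purpose of this paper is to simplify the proof of the general theorem. The only proof known to us is that of \cite{D1}; the later paper \cite{D3} quotes its estimates for the transform. In that proof $S(x)$ is compared with a smooth average of $S$. The average is written as an integral of the boundary function $g(t)=\Lap\{S;it\}$ against a cut-off, and one integrates by parts $n$ times. The derivatives fall on the cut-off as well as on $g$. One therefore needs a sequence of cut-offs with uniform bounds on their first $n$ derivatives, which is built from the Denjoy-Carleman theorem, iterated convolutions and a normalization in three cases. One must also control all the terms produced by Leibniz's rule, and this is done differently for each type of boundary behavior.

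We avoid both tasks by making the test function \emph{divisible by $u^n$}. Multiplying $S(u)$ by $u^n$ differentiates $g$ and nothing else. The divisibility comes from a power of
\[
 (1-v^2)\,\frac{\sin^2(v/\theta)}{(v/\theta)^2},\qquad v=\frac{u-x}{x},\quad 0<\theta\leq1,
\]
which vanishes at $u=0$, is symmetric about $u=x$, and attains its maximum modulus $1$ there. In the setting of Theorem \ref{thIK} the outcome is the inequality
\begin{equation}\label{eqintro}
 |S(x)|\ll\frac C\lambda+\frac1{x^n}\Big(1+\frac{12n}{\lambda x}\Big)^n\int_{-\lambda}^{\lambda}|g^{(n)}(t)|\dif t,
 \qquad 12n\leq\lambda x,
\end{equation}
for $\lambda\geq1$ and large $x$, with an absolute implicit constant. Its general form, Proposition \ref{prkey}, contains all the Tauberian and Fourier analytic work. What remains is essentially to choose $n$.

Several ingredients are borrowed. The treatment of one-sided conditions by a test function $\phi$ with $y\phi(y)\geq0$ is Debruyne's \cite{D2,D1}. So is the idea of letting the test function depend on $n$ in this problem; the powers of $\sin w/w$ used here are Fourier transforms of the iterated convolutions that he took from H\"ormander \cite[\S1.3]{Hormander}. The infinite product in Lemma \ref{lemV} is the classical one of Ingham \cite{Ingham34}. Weighting by a fixed power of the variable, so as to obtain a derivative of the transform, is a standard device for non-uniform Berry-Esseen bounds; see \cite[\S\S16--17]{Bobkov} and \cite{Pinelis}. The shift by the half-period $\pi/x$, the Taylor and telescoping estimates in Section \ref{secclasses}, and the use of a contour with straight sides to save a factor $\sqrt n$ all appear in \cite{D1}. Our contribution is the multiplier of Lemma \ref{lemm} and the resulting inequality, uniform in $n$, for a single derivative. The optimality of the rates is a separate theorem \cite[Th.~5.1]{D1}, which we do not discuss.

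Section \ref{secstate} states the theorem, Section \ref{seckey} proves the key inequality, and Section \ref{secclasses} applies it to each class. No result of \cite{D1} is used.

We write $\N=\{0,1,2,\dots\}$ and $\sinc z=(\sin z)/z$, and every zeroth power equals $1$. The constant implicit in $\ll$ depends only on the parameters in its subscript, unless we say otherwise. The exponents $p,q\in[1,\infty]$ are conjugate.

\section{Statement of the main theorem}\label{secstate}

\subsection{Preliminaries}

The Fourier transform is $\hat\psi(t)=\int_\R e^{-itu}\psi(u)\dif u$. We say that an entire function has \emph{type $\tau$} if it is $O(e^{(\tau+\varepsilon)|z|})$ for every $\varepsilon>0$. Types add under multiplication. We use three textbook facts.
\begin{itemize}
\item (Paley-Wiener \cite[Ch.~6]{Boas}) If $\psi$ has type $\tau$ and belongs to $L^2(\R)$, then $\hat\psi$ is supported in $[-\tau,\tau]$.
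\item (Bernstein \cite[Ch.~11]{Boas}) If $\psi$ has type $\tau$ and $|\psi|\leq1$ on $\R$, then $|\psi'|\leq\tau$ on $\R$.
\item A function that is differentiable at every point of a compact interval, with integrable derivative, is absolutely continuous there \cite[Th.~7.21]{Rudin}. This justifies integration by parts and Taylor's formula below.
\end{itemize}

\subsection{The Tauberian condition}

Let $X\geq0$ and $0\leq\alpha<1$. Let $F,f:\R\to[0,\infty)$ vanish on $(-\infty,0)$ and obey
\[
 |F(x+y)-F(x)|\leq f(x)|y|\exp(|y|^\alpha),\qquad x\geq X,\ y\in\R.
\]
A real function $S$ vanishing on $(-\infty,0)$ satisfies $\mathfrak T(X,F,f,\alpha)$ if $S+F$ is non-decreasing on $[X,\infty)$ and does not exceed $S(X)+F(X)$ on $(-\infty,X]$. A complex function satisfies it if its real and imaginary parts do. (A negative $X$ could be replaced by $0$, so $X\geq0$ is no restriction.)

For real $S$ and $x\geq X$, the increment of $S+F$ from $x$ to $x+y$ has the sign of $y$. Hence
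\begin{equation}\label{eqtaub}
 y\,\big(S(x+y)-S(x)\big)\geq-f(x)\,y^2\exp(|y|^\alpha),\qquad x\geq X,\ y\in\R.
\end{equation}
This is the only consequence of $\mathfrak T$ that we need.

\subsection{The hypotheses on the Laplace transform}

We say that $\Lap\{S;s\}$ has the \emph{boundary function} $g\in L^1_{\mathrm{loc}}(\R)$ if it converges for $\Re s>0$ and
\begin{equation}\label{eqbv}
 \lim_{\sigma\to0^+}\int_\R\Lap\{S;\sigma+it\}\varphi(t)\dif t=\int_\R g(t)\varphi(t)\dif t,\qquad\varphi\in C_c^\infty(\R).
\end{equation}

Let $N\in\N$, $A\geq1$ and $B,D,\delta_0>0$. Let $G,G_n,H$ be positive functions, and let $\omega$ be positive and non-decreasing on $(0,\infty)$. Let $M_n$ be a sequence with $M_n\geq cL^nn^n$ for all $n\in\N$, where $c,L>0$, and let
\[
 M(z)=\sup_{n\in\N}\log(z^n/M_n),\qquad z\geq0,
\]
be its associated function. The classes of \cite[\S2.3]{D1} are as follows, with $A$ standing for the constant left implicit there. Conditions involving $R$, $n$ or $\delta$ are to hold for all $R>0$, $n\in\N$ and $0<\delta\leq\delta_0$.

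\begin{enumerate}
\item In $\T{Dif}$ and $\T{DifI}$, the function $g$ is $N$ times differentiable, $|g^{(j)}(0)|\leq D$ for $j<N$, and, respectively,
\[
 \|g^{(N)}/G\|_{L^p}\leq A\qquad\text{or}\qquad\int_{-R}^R|g^{(N)}|\leq AG(R).
\]
\item In $\T{HC}$ and $\T{HCI}$, it is $N$ times differentiable, $|g^{(j)}(0)|\leq D$ for $j\leq N$, and $\Omega_\delta(t)=\sup_{|v|\leq\delta}|g^{(N)}(t+v)-g^{(N)}(t)|$ satisfies, respectively,
\[
 \|\Omega_\delta/G\|_{L^p}\leq A\omega(\delta)\qquad\text{or}\qquad\int_{-R}^R\Omega_\delta\leq AG(R)\omega(\delta).
\]
\item In $\T{SA}$ and $\T{SAI}$, it is smooth. For $\T{SA}$ we require $\|g^{(n)}/G_n\|_{L^p}\leq AB^nM_n$ and $\|G_n\|_{L^q(-R,R)}\leq G(R)^nH(R)$. For $\T{SAI}$ we require
\begin{equation}\label{eqSAI}
 \int_{-R}^R|g^{(n)}|\leq AB^nM_nG(R)^nH(R).
\end{equation}
\item In $\T{An}$, it extends to $\{z:|\Im z|\leq1/G(|\Re z|)\}$, continuously on this set and analytically inside, with $|g(z)|\leq H(|z|)$. Here $G$ is continuous, and $G(t)$ and $tH(t)$ are non-decreasing on $[0,\infty)$.
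\end{enumerate}
We set $\mathcal G(\lambda)=\|G\|_{L^q(-\lambda,\lambda)}$ for $\T{Dif}$ and $\T{HC}$, and $\mathcal G(\lambda)=G(\lambda)$ for $\T{DifI}$ and $\T{HCI}$.

\subsection{The main theorem}

\begin{theorem}\label{thmain}
Let $S$ be locally integrable and satisfy $\mathfrak T(X,F,f,\alpha)$. Suppose that $\Lap\{S;s\}$ has a boundary function in one of the seven classes $\mathcal T_*$. Let $x\geq X$, and for $\T{HC}$ and $\T{HCI}$ let also $x\geq\max\{\pi/\delta_0,2\pi\}$. Then
\begin{equation}\label{eqmain}
 |S(x)|\ll_\alpha\inf_{\lambda\geq1}\Big\{E_*(x,\lambda)+\frac{f(x)}\lambda\Big\},
\end{equation}
where, for constants $C_{N,D}$ and $C_{N,D,\omega}$ depending only on their subscripts,
\begin{align*}
 E_{\mathrm{Dif}},\ E_{\mathrm{DifI}}&=C_{N,D}\,A\,x^{-N}\big(1+\mathcal G(\lambda)\big),\\
 E_{\mathrm{HC}},\ E_{\mathrm{HCI}}&=C_{N,D,\omega}\,A\,x^{-N}\omega(\pi/x)\big(1+\mathcal G(\lambda)\big),\\
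 E_{\mathrm{SA}},\ E_{\mathrm{SAI}}&=\frac{M_0}{c}\,A\,H(\lambda)\exp\Big(-M\Big(\frac{x}{BG(\lambda)+12/(L\lambda)}\Big)\Big),\\
 E_{\mathrm{An}}&=\exp\Big(-\frac{x}{G(\lambda)+70/\lambda}\Big)\int_0^\lambda H(t)\dif t.
\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Th.~2.1]{D1}, where the constants $12$ and $70$ are $124$ and $675$, and where $E_{\mathrm{An}}$ carries an extra additive term and the restriction $\lambda\geq2/G(0)$. Also assumed there, but not needed here, are the logarithmic convexity of $M_n$, the bound $\omega(\delta)\gg\delta$ near $0$, and monotonicity of $G$ and $H$ in the integrated classes.

In \cite{D1} the formula for $E_{\mathrm{An}}$ is followed by an abbreviated one with denominator $G(\lambda)(1+\kappa/\lambda)$. For the same $\kappa$ this does not follow from the first formula when $G(\lambda)<1$, and the restatement in \cite[\S2.4]{D3} has $G(\lambda)+\kappa/\lambda$ in both places. Theorem \ref{thmain} gives the earlier variant with $\kappa=70/G(0)$, and with $\kappa=675$ whenever $G(\lambda)\geq70/675$.
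\end{remark}

\section{The Tauberian argument: A smoothing inequality}\label{seckey}

\subsection{The test functions}

Our test function has two main factors. The first depends only on $\alpha$ and absorbs the weight $\exp(|y|^\alpha)$ in \eqref{eqtaub}.

\begin{lemma}\label{lemV}
There is an even entire function $V$ of type $1/3$ with $0\leq V\leq1=V(0)$ on $\R$, which decays on $\R$ faster than any power and satisfies
\[
 C_\alpha:=\int_\R(1+|y|)^4\exp(|2y|^\alpha)V(y)\dif y<\infty.
\]
\end{lemma}

\begin{proof}
Put $\gamma=(1+\alpha)/2$ and $b_j=bj^{-1/\gamma}$, with $b>0$ chosen so that $\sum_{j\geq1}b_j=1/6$. The product $V(z)=\prod_{j\geq1}\sinc^2(b_jz)$ converges locally uniformly, and it has type $1/3$ because $|\sinc z|\leq e^{|z|}$. For real $y$ all factors lie in $[0,1]$, and those with $j\leq(b|y|/2)^\gamma$ are at most $1/4$. Thus $V(y)\leq\exp(1-(b|y|/2)^\gamma)$, which suffices since $\gamma>\alpha$.
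\end{proof}

The second factor supplies the derivative of $g$. When $k=1$ it also supplies a finite difference, which we need for the H\"older classes.

\begin{lemma}\label{lemm}
Let $n\in\N$, $k\in\{0,1\}$, $\lambda>0$ and $\lambda x\geq12\max\{n,k\}$. There are entire functions $m$ and $Q$ of type $2\lambda/3$ such that, for real $u$ and $y$,
\begin{enumerate}
\item[(i)] $0\leq m(x+y)=m(x-y)\leq1=m(x)$;
\item[(ii)] $m(u)=u^n(e^{-i\pi u/x}-1)^k\,Q(u)$;
\item[(iii)] $|Q(u)|\leq x^{-n}(1+12n/(\lambda x))^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\geq1$, put $\theta=12n/(\lambda x)\leq1$ and
\[
 P(u)=(1-v^2)\sinc^2(v/\theta),\qquad v=\frac{u-x}x.
\]
Then $P$ has type $\lambda/(6n)$, is symmetric about $x$, and has $P(x)=1$ and $P(0)=0$. Since $|\sinc(v/\theta)|\leq\min\{1,\theta/|v|\}$ and $u=x(1+v)$, we have on $\R$
\[
 |P(u)|\leq1,\qquad\Big|\frac{P(u)}u\Big|=\frac{|1-v|\sinc^2(v/\theta)}x\leq\frac{1+\theta}x.
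\]
Now take
\[
 m(u)=P(u)^{2n}\sin^{2k}\Big(\frac{\pi u}{2x}\Big),\qquad
 Q(u)=P(u)^n\Big(\frac{P(u)}u\Big)^n\Big(\frac{e^{i\pi u/x}-1}4\Big)^k,
\]
omitting any factor with exponent $0$. Properties (i) and (iii) are immediate, and (ii) follows from $(e^{-iw}-1)(e^{iw}-1)=4\sin^2(w/2)$. Both functions have type $\lambda/3+k\pi/x\leq2\lambda/3$.
\end{proof}

\subsection{The key inequality}

We write $\Delta g(t)=g(t+\pi/x)-g(t)$ and $\Delta^0g=g$.

\begin{proposition}\label{prkey}
Let $S$ be locally integrable and satisfy $\mathfrak T(X,F,f,\alpha)$, and let $\Lap\{S;s\}$ have an $n$ times differentiable boundary function $g$. If $k\in\{0,1\}$, $x\geq X$, $\lambda\geq1/2$ and $\lambda x\geq12\max\{n,k\}$, then
\begin{equation}\label{eqkey}
 |S(x)|\ll_\alpha\frac{f(x)}\lambda+\frac1{x^n}\Big(1+\frac{12n}{\lambda x}\Big)^n\int_{-\lambda}^\lambda|\Delta^kg^{(n)}(t)|\dif t.
\end{equation}
\end{proposition}

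\begin{proof}
We may assume that the last integral is finite. By \eqref{eqtaub} at the point $X$, the functions $\Re S$ and $\Im S$ have lower bounds of subexponential growth on $[X,\infty)$. The Laplace integral therefore converges absolutely for $\Re s>0$.

With $V$, $m$ and $Q$ from the two lemmas, put
\[
 W(y)=V(y)\,m(x+y/\lambda),\qquad\phi_\pm(y)=y\,(y\pm1)^2\,W(y).
\]
The function $W$ is even and of type $1$, with $W(0)=1$ and $0\leq W\leq V\leq1$ on $\R$. By Bernstein's inequality, $W\geq1/2$ on $[-1/2,1/2]$. Hence
\begin{equation}\label{eqI}
 \int_\R\phi_\pm(y)\dif y=\pm I,\qquad\text{where}\quad I=2\int_\R y^2W(y)\dif y\geq\frac1{12}.
\end{equation}

Let $\sigma>0$, write $u=x+y/\lambda$, and suppose first that $S$ is real. Replace $y$ by $y/\lambda$ in \eqref{eqtaub}, multiply by the non-negative weight $\lambda(y\pm1)^2W(y)e^{-\sigma|u|}$, and integrate in $y$. This gives
\[
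 S(x)\int_\R\phi_\pm(y)e^{-\sigma|u|}\dif y\leq J_\pm(\sigma)+\frac{C_\alpha f(x)}\lambda,
\]
where
\[
 J_\pm(\sigma)=\int_0^\infty S(u)e^{-\sigma u}\,\lambda\phi_\pm\big(\lambda(u-x)\big)\dif u.
\]
As $\sigma\to0^+$, the left-hand side tends to $\pm IS(x)$. For complex $S$ we apply this to $\Re S$ and $\Im S$, noting that $\phi_\pm$ is real. In either case \eqref{eqI} yields
\begin{equation}\label{eqJ}
 |S(x)|\leq24\Big(\frac{C_\alpha f(x)}\lambda+\max_\pm\limsup_{\sigma\to0^+}|J_\pm(\sigma)|\Big).
\end{equation}

Fix a sign. By Lemma \ref{lemm}(ii),
\[
 \lambda\phi_\pm(y)=u^n(e^{-i\pi u/x}-1)^k\,\psi(u),\qquad\text{where}\quad\psi(u)=\lambda\,y(y\pm1)^2V(y)\,Q(u)
\]
and $y=\lambda(u-x)$. As a function of $u$, $\psi$ has type $\lambda$ and decays on $\R$ faster than any power. So $\hat\psi$ is smooth and supported in $[-\lambda,\lambda]$, and
\begin{equation}\label{eqpsi}
 \sup_\R|\hat\psi|\leq\|\psi\|_{L^1}\leq C_\alpha\sup_\R|Q|.
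\end{equation}
Multiplying $S(u)$ by $u$ or by $e^{-i\pi u/x}-1$ applies $i\partial_t$ or $\Delta$, respectively, to the function $t\mapsto\Lap\{S;\sigma+it\}$. Fourier inversion for $\psi$ and Fubini's theorem therefore give
\[
 J_\pm(\sigma)=\frac{i^n}{2\pi}\int_\R\big(\partial_t^n\Delta^k\Lap\{S;\sigma+it\}\big)\,\hat\psi(-t)\dif t.
\]
The convergence \eqref{eqbv} is preserved by translation and differentiation, so
\[
 \lim_{\sigma\to0^+}J_\pm(\sigma)=\frac{i^n}{2\pi}\int_{-\lambda}^\lambda\Delta^kg^{(n)}(t)\,\hat\psi(-t)\dif t.
\]
Insert this into \eqref{eqJ} and use \eqref{eqpsi} and Lemma \ref{lemm}(iii).
\end{proof}

\section{The boundary hypotheses: Completion of the proof of Theorem \ref{thmain}}\label{secclasses}

Fix $x$ as in the theorem and $\lambda\geq1$. By H\"older's inequality, each $L^p$ hypothesis implies the integrated hypothesis paired with it. That is, we have
\begin{equation}\label{eqholder}
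 \int_{-\lambda}^\lambda|g^{(N)}|\leq A\mathcal G(\lambda),\qquad\int_{-\lambda}^\lambda\Omega_\delta\leq A\mathcal G(\lambda)\omega(\delta),
\end{equation}
or \eqref{eqSAI}, for the first, second and third pair of classes respectively.

\subsection{Differentiable functions: the classes $\T{Dif}$ and $\T{DifI}$}

We claim that, if $|g^{(j)}(0)|\leq D$ for $j<N$, then
\begin{equation}\label{eqdif}
 |S(x)|\ll_\alpha\frac{f(x)}\lambda+\frac{C_N}{x^N}\Big(D+\int_{-\lambda}^\lambda|g^{(N)}|\Big),
\end{equation}
with $C_N$ depending only on $N$. If $\lambda x\geq12N$, this is \eqref{eqkey} with $n=N$ and $k=0$. Otherwise $\lambda<12N/x$, and it follows from \eqref{eqkey} with $n=k=0$, since Taylor's formula gives
\[
 \int_{-\lambda}^\lambda|g|\leq2\lambda^N\Big(ND+\int_{-\lambda}^\lambda|g^{(N)}|\Big).
\]
Now \eqref{eqdif} and \eqref{eqholder} give $E_{\mathrm{Dif}}$ and $E_{\mathrm{DifI}}$.

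\subsection{H\"older continuous functions: the classes $\T{HC}$ and $\T{HCI}$}

Let $h=\pi/x\leq\delta_0$. If $\lambda x\geq12(N+1)$, we apply \eqref{eqkey} with $n=N$ and $k=1$. As $|\Delta g^{(N)}|\leq\Omega_h$, the result follows from \eqref{eqholder}.

Otherwise $x$, $\lambda$ and $\lambda/h$ are all bounded in terms of $N$, and in particular $\omega(h)\gg_{N,\omega}1$. Moving from $t\geq0$ to $0$ in steps of length at most $h$ shows that
\[
 |g^{(N)}(t)|\leq D+\sum_{0\leq j\leq t/h}\Omega_h(t-jh),
\]
and symmetrically for $t\leq0$. Integrating, we obtain
\[
 \int_{-\lambda}^\lambda|g^{(N)}|\leq2\lambda D+\Big(1+\frac\lambda h\Big)\int_{-\lambda}^\lambda\Omega_h\ll_{N,D,\omega}A\,\omega(h)\big(1+\mathcal G(\lambda)\big).
\]
So in this range the result follows from \eqref{eqdif}.

\subsection{Ultradifferentiable functions: the classes $\T{SA}$ and $\T{SAI}$}

Suppose that, for some $\mu\geq1/2$ and $b,Y>0$, we have $\int_{-\mu}^\mu|g^{(n)}|\leq Yb^nM_n$ for all $n\in\N$. We claim that
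\begin{equation}\label{eqsa}
 |S(x)|\ll_\alpha\frac{f(x)}\mu+\frac{M_0}c\,Ye^{-M(z)},\qquad z=\frac x{b+\varepsilon},\quad\varepsilon=\frac{12}{L\mu}.
\end{equation}
If $1\leq n\leq z/L$, then
\[
 \frac{12n}{\mu x}\leq\frac\varepsilon{b+\varepsilon}\leq1,\qquad\text{and hence}\qquad\frac bx\Big(1+\frac{12n}{\mu x}\Big)\leq\frac1z.
\]
So \eqref{eqkey}, with $\mu$ in place of $\lambda$ and $k=0$, gives
\[
 |S(x)|\ll_\alpha\frac{f(x)}\mu+Y\min_{0\leq n\leq z/L}\frac{M_n}{z^n}.
\]
This minimum is at most $M_0$, whereas $M_n/z^n\geq c$ for $n>z/L$. Since $c\leq M_0$, the minimum is at most $(M_0/c)\inf_{n\in\N}M_nz^{-n}=(M_0/c)e^{-M(z)}$. This proves \eqref{eqsa}.

By \eqref{eqSAI} we may take $\mu=\lambda$, $b=BG(\lambda)$ and $Y=AH(\lambda)$, which gives $E_{\mathrm{SA}}$ and $E_{\mathrm{SAI}}$.

\subsection{Analytic functions: the class $\T{An}$}

Define $d$ by $1/d=G(\lambda)+4/\lambda$, so that $d<\lambda/4$ and $d<1/G(\lambda)$. The rectangle with vertices $\pm(\lambda/2+d)\pm id$ then lies inside the region of analyticity. Let $\Gamma$ be its boundary.

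For $\zeta\in\Gamma$ put $\rho=|\Re\zeta|+|\Im\zeta|$. Since $|\zeta|\leq\rho\leq\sqrt2|\zeta|$ and $tH(t)$ is non-decreasing, $|g(\zeta)|\leq\sqrt2H(\rho)$. On each of the eight half-sides of $\Gamma$, $\rho$ is an arc length parameter with values in $[0,\lambda]$. Therefore
\[
 \int_\Gamma|g(\zeta)|\,|\mathrm d\zeta|\leq8\sqrt2\int_0^\lambda H.
\]
Next, if $t_0$ is the point of $[-\lambda/2,\lambda/2]$ nearest to $\zeta\in\Gamma$, then $|\zeta-t|^2\geq d^2+(t-t_0)^2$ for all $t$ in this interval. For $n\geq1$, Bernoulli's inequality gives
\[
 \int_{-\lambda/2}^{\lambda/2}\frac{\mathrm dt}{|\zeta-t|^{n+1}}\leq\frac1{d^n}\int_\R\frac{\mathrm dw}{1+(n+1)w^2/2}\ll\frac1{d^n\sqrt n}.
\]
By Cauchy's formula for $g^{(n)}(t)$ on $\Gamma$ and Stirling's formula, we conclude that
\[
 \int_{-\lambda/2}^{\lambda/2}|g^{(n)}|\ll\frac{n!}{d^n\sqrt n}\int_0^\lambda H\ll\Big(\frac n{ed}\Big)^n\int_0^\lambda H.
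\]
The final bound is trivially true for $n=0$ as well.

We can thus apply \eqref{eqsa} with $\mu=\lambda/2$, $M_n=n^n$, $c=L=1$, $b=1/(ed)$ and $Y\ll\int_0^\lambda H$. Choosing $n=\lfloor z/e\rfloor$ shows that $e^{-M(z)}\leq e^{1-z/e}$, and
\[
 \frac ze=\frac x{G(\lambda)+(4+24e)/\lambda}\geq\frac x{G(\lambda)+70/\lambda}.
\]
This gives $E_{\mathrm{An}}$ and completes the proof of Theorem \ref{thmain}.\qed

\medskip
We finish by recovering the special case quoted in the Introduction. Implicit constants may now depend on all the data.

\begin{proof}[Proof of Theorem \ref{thsample}]
The Tauberian condition holds with $F(x)=(C+1)x$ and $f(x)=C+1$ for $x\geq0$, with $\alpha=0$, and with any $X\geq0$ such that $S(X)+F(X)\geq0$. The function $g(z)=\Lap\{S;iz\}$ belongs to $\T{An}$ with $H(t)=C'K(t)/(1+t)$ for a large constant $C'$. Take $\lambda=\Lambda(\eta x)$. For large $x$ we have $G(\lambda)+70/\lambda\leq G(\lambda)/\eta$, so
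\[
 E_{\mathrm{An}}(x,\lambda)\ll e^{-\eta x/G(\lambda)}K(\lambda)\log\lambda=\frac1\lambda,
\]
and \eqref{eqmain} gives $S(x)\ll1/\lambda$.
\end{proof}

\end{document}
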